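# The derived equivalence classification of skew-gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiot and Brüstle characterised the derived equivalences between skew-gentle algebras that come from a $\mathbb Z_2$-invariant tilting object. We remove the invariance hypothesis. For skew-gentle algebras with at least one special loop, the number of special loops and an Avella-Alaminos–Geiss type multiset form a complete derived invariant. This holds over every field and for arbitrary gradings. Exactly two of the resulting classes also contain gentle algebras. Apart from these two coincidences, the derived category of an ungraded skew-gentle algebra determines its orbifold with line field.

## 1. Introduction

Let $k$ be a field. A *skew-gentle triple* consists of a quiver $Q$, a set $I$ of paths of length two, and a set $\mathrm{Sp}$ of *special loops*, such that $(Q,\ I\sqcup\{\epsilon^2:\epsilon\in\mathrm{Sp}\})$ presents a finite-dimensional gentle algebra $A_0$. Its *skew-gentle algebra* [GP] is
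$$A=kQ/\langle I,\ \epsilon^2-\epsilon:\epsilon\in \mathrm{Sp}\rangle .$$
We assume that $Q$ is connected and put $x=|\mathrm{Sp}|$. The non-special arrows may have arbitrary integer degrees, and $A$ is regarded as a dg algebra with zero differential.

A *derived equivalence* is a $k$-linear triangle equivalence $D(A)\simeq D(A')$. For ungraded algebras this is the same as asking for $D^b(\operatorname{mod}A)\simeq D^b(\operatorname{mod}A')$, by Rickard's theorem.

### Previous results

Gentle algebras ($x=0$) are classified up to derived equivalence by their surfaces with line fields [APS, O]; see [LP, JSW] for the graded case. Ungraded gentle algebras are closed under derived equivalence [SZ].

For ungraded $A$ and $\operatorname{char}k\ne2$, Amiot and Brüstle construct an orbifold with a line field, together with a double cover. Below, diffeomorphisms preserve the orientation, marked points, punctures and orbifold points, and line fields are taken up to homotopy. Their main results [AB, Theorems 1.1 and 1.2] are:

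* **(AB1)** $A$ and $A'$ are $\mathbb Z_2$-derived equivalent if and only if an equivariant diffeomorphism of the double covers matches the line fields.
* **(AB2)** $A$ and $A'$ are derived equivalent *via a $\mathbb Z_2$-invariant tilting object* if and only if a diffeomorphism of the orbifolds matches the line fields.

They ask for a geometric description of derived equivalence itself. Many derived equivalences, including graded ones, have since been constructed through Fukaya categories of orbifolds [AP, BSW]. The known invariants of arbitrary derived equivalences include Cartan invariants [BH] and singularity categories [CL]. Most recently, Xing [X, Theorem 1.5] proved that the numbers of special loops and of ordinary arrows are derived invariants, for ungraded triples with at least three vertices. To my knowledge no complete invariant was known.

### New results

In Section 2 we define a multiset $\operatorname{AG}(A)$ of pairs of integers, read off from the triple. For ungraded $A$ it is the Avella-Alaminos–Geiss invariant [AG] of $A_0$, with one pair $(0,1)$ deleted for each special loop.

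**Theorem A.** *Let $k$ be any field, and let $A,A'$ be graded skew-gentle algebras with $x\ge1$ and $x'\geq 0$ special loops. They are derived equivalent if and only if one of the following holds:*

* *$x=x'$ and $\operatorname{AG}(A)=\operatorname{AG}(A')$;*
* **(E1)** *$x=1$, $\operatorname{AG}(A)=\{(2,1)\}$, and $x'=0$, $\operatorname{AG}(A')=\{(4,2)\}$;*
* **(E2)** *$x=2$, $\operatorname{AG}(A)=\{(1,1)\}$, and $x'=0$, $\operatorname{AG}(A')=\{(2,2),(2,2)\}$.*

The exceptions are the coincidences $\mathbb D_3=\mathbb A_3$ and $\widetilde{\mathbb D}_3=\widetilde{\mathbb A}_{2,2}$. Together with the known gentle case, the next result answers the question of Amiot and Brüstle.

**Theorem B.** *Let $A,A'$ be ungraded, with $x\geq1$, and exclude (E1) and (E2). Then $A$ and $A'$ are derived equivalent if and only if a diffeomorphism of their orbifolds matches the line fields. If $\operatorname{char}k\neq2$ and they are derived equivalent, then they are derived equivalent via a $\mathbb Z_2$-invariant tilting object.*

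For $\mathbb Z_2$-derived equivalence, [AB, §5.3] obtains only necessary numerical conditions. We give complete ones. The pairs $(n_f,m_f)\in\operatorname{AG}(A)$ are indexed by the boundary components and punctures $f$ of the orbifold. Put $\kappa_f=0$ if the double cover is trivial around $f$, and $\kappa_f=1$ otherwise.

**Theorem C.** *Let $\operatorname{char}k\ne2$, and let $A,A'$ be ungraded with $x,x'\ge1$. They are $\mathbb Z_2$-derived equivalent if and only if $x=x'$, the multisets $\{(n_f,m_f,\kappa_f)\}$ agree, and the line fields on the double covers are both orientable or both non-orientable.*

The main difficulty is that an arbitrary equivalence need not commute with the $\mathbb Z_2$-actions, so one cannot pass to the covers. Instead we show that the Auslander–Reiten translation, composed with an involution, is a twist along certain boundary modules. Squaring removes the involution, which lets us compare the boundary modules of $A$ and $A'$. The singularity category and the Euler form determine the remaining invariants.

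**Conventions.** Modules are right modules unless stated otherwise, and $(-)^*$ is the $k$-dual. We write $\operatorname{Hom}^*(Y,Z)=\bigoplus_j\operatorname{Hom}(Y,Z[j])$. Its dimension is $\hom(Y,Z)$ and its Euler characteristic is $\chi(Y,Z)$.

Let $\mathcal D(A)\subset D(A)$ consist of the objects with finite-dimensional total cohomology. A derived equivalence preserves $\operatorname{per}A$, the compact objects. It also preserves $\mathcal D(A)$, which consists of the $Z$ with $\hom(Y,Z)<\infty$ for all perfect $Y$. The category $\operatorname{per}A$ is Krull–Schmidt.

## 2. Ribbon data

We combine the ribbon graphs of [S] with the matrix description of [BD].

A *ribbon datum* $\Gamma$ consists of:

* a finite set $V$ of *vertices* and nonempty words $w_v$ ($v\in V$), in which no letter occurs twice overall;
* an involution $h\mapsto\bar h$ of the set $H$ of all letters;
* a function $d:H\to\mathbb Z$.

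Write $v(h)$ for the vertex whose word contains $h$, and $h^+$ for the next letter of that word, if there is one. Write $g<h$ if $g$ precedes $h$ in one word. The two-element orbits of the involution are *edges*, and their number is $e$. The fixed letters are *legs*; they form a set $X$ of size $x$. We always assume that the resulting graph is connected.

Let $\rho$ be the permutation of $H\sqcup V$ with cycles $(v\,w_v)$. Put $\bar v=v$ and $\phi(y)=\rho(\bar y)$. The cycles of $\phi$ are the *faces*. Define weights by
$$\omega(h)=1+d(h)-d(\bar h),\qquad \omega(v)=-1.$$
The *type* of a face $f$ is $(n_f,m_f)$, where $n_f=|f\cap V|$ and $m_f=\sum_{y\in f}\omega(y)$. We call $f$ a *boundary face* if $n_f>0$ and a *puncture* otherwise. Let $\operatorname{AG}(\Gamma)$ be the multiset of types. Then
$$\sum_f n_f=|V|,\qquad \sum_f(n_f+m_f)=2e+x,\qquad |V|-e+\#\{\text{faces}\}=2-2\mathsf g,\tag{1}$$
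where the last equation is Euler's formula and $\mathsf g\ge0$ is the genus.

Let $W_h$ be $k^2$ if $h$ is a leg and $k$ otherwise, placed in degree $d(h)$. Put
$$W_v=\bigoplus_{h\in w_v}W_h,\qquad E=\prod_{v}\operatorname{End}_k(W_v).$$
For $g,h$ in one word let $E_{gh}=\operatorname{Hom}_k(W_h,W_g)\subset E$. Let $\varepsilon_h\in E$ be the projection onto $W_h+W_{\bar h}$. Let $S$ be spanned by all $\varepsilon_h$ and by the diagonal matrices in $E_{ss}$ for $s\in X$. Define
$$J=\bigoplus_{g<h}E_{gh},\qquad A(\Gamma)=S\oplus J\subset E .$$
Thus $S\cong k^N$ with $N=e+2x$. Both on and off the block diagonal, $A(\Gamma)$ has half the dimension of $E$, so
$$\dim A(\Gamma)=\tfrac12\dim E.\tag{2}$$
For a leg $h$, let $\mathbf c_h=(1,-1)^T\in W_h$ and $\mathbf r_h=(1,1)\in W_h^*$. For other letters let $\mathbf c_h=\mathbf r_h=1$.

**Lemma 2.1.** *Every graded skew-gentle algebra is of the form $A(\Gamma)$, with legs corresponding to special loops.*

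*Proof.* Take the nontrivial maximal nonzero paths of $A_0$, and add trivial paths until each vertex of $Q$ is visited exactly twice. Each of these paths gives a word, namely its list of visits. The involution exchanges the two visits to a vertex. Merge the two consecutive visits at the ends of each special loop into one leg. The non-special arrows now correspond to pairs of consecutive letters $g,h$. Choose $d$ so that the arrow has degree $d(g)-d(h)$.

Send the vertices of $Q$ to the $\varepsilon_h$, the special loops to $\operatorname{diag}(1,0)$, and the other arrows to $\mathbf c_g\mathbf r_h\in E_{gh}$. The relations hold; at a leg $s$ this uses $\mathbf r_s\mathbf c_s=0$. The map $A\to A(\Gamma)$ is onto, since $S\mathbf c_g\mathbf r_hS=E_{gh}$. Finally, $A$ is spanned by the nonzero paths of $A_0$, whose number is $|Q_0|+\sum_v\binom{\dim W_v}{2}=\frac12\dim E$. ∎

We define $\operatorname{AG}(A)=\operatorname{AG}(\Gamma)$ for this datum. Adding a constant to $d$ on one word changes neither $A(\Gamma)$ nor the types, because $v(\phi y)=v(\bar y)$.

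For example, take $d=0$ and the words $a\,s\,s'\,b$ and $\bar a\,\bar b$, where $s,s'$ are legs. The faces are $(v_1\,a\,\bar b)$ and $(v_2\,\bar a\,s\,s'\,b)$, of types $(1,1)$ and $(1,3)$. This is the algebra $\bar\Lambda_1$ of [AB, §5.5].

## 3. Construction of derived equivalences

We use the following *moves* and their inverses.

* **Regrading.** Add a constant to $d$ on one word, or on one orbit $\{h,\bar h\}$.
* **Sliding $g$ along $h$**, where $h=g^+\ne\bar g$. First regrade $\{g,\bar g\}$ so that $d(g)=d(h)$. Then move $g$ to the position directly after $\bar h$ and give it degree $d(\bar h)$. If $g$ is not a leg, also raise $d(\bar g)$ by $1$.

In the cycles of $\phi$, a slide removes $h$ from its place directly after $\bar g$ and reinserts it directly before $g$. If $g$ is a leg, then $h$ stays in its face and no weight changes. Otherwise $\omega(g)$ decreases by $\omega(h)$, $\omega(\bar g)$ increases by $\omega(h)$, and no other weight changes. So under every move each face keeps its vertices and its type.

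Let $R$ be a finite-dimensional ungraded algebra. Let $(W_p)$ be finite-dimensional left $R$-modules, each placed in a single degree, indexed by a finite disjoint union of chains. Composition and the $R$-actions make
$$G(R,W)=R\oplus\bigoplus_{p<q}\operatorname{Hom}_k(W_q,W_p)$$
a graded algebra. For instance, $A(\Gamma)=G(S,(W_h))$.

**Lemma 3.1.** *Let $T$ be a tilting complex over $R$ with endomorphism algebra $R'$. Suppose that each $T\otimes_RW_p$ has cohomology $W'_p$ concentrated in one degree $d_p$. Then $G(R,W)$ and $G(R',W')$ are derived equivalent.*

*Proof.* More generally, take a dg algebra $\mathcal R$, left dg modules $\mathcal W_p$, right dg modules $\mathcal U_p$, and pairings $\mathcal U_p\otimes_{\mathcal R}\mathcal W_p\to k$. These define a dg algebra $\mathcal R\oplus\bigoplus_{p<q}\mathcal W_p\otimes_k\mathcal U_q$. Quasi-isomorphisms of such data that respect the pairings induce quasi-isomorphisms of dg algebras.

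Put $G=G(R,W)$. Then $T\otimes_RG$ is a compact generator of $D(G)$, with dg endomorphism algebra $T\otimes_RG\otimes_R\operatorname{Hom}_R(T,R)$. This is the dg algebra attached to
$$\mathcal R=\operatorname{End}^\bullet_R(T),\qquad \mathcal W_p=T\otimes_RW_p,\qquad \mathcal U_p=\mathcal W_p^*.$$
Take the smart truncations of these complexes in degrees $\le0$, $\le d_p$ and $\le-d_p$ respectively. The truncated data include quasi-isomorphically into the original data, and project quasi-isomorphically onto $(R',W'_p,W_p'^*)$. Both maps respect the pairings. ∎

**Lemma 3.2.** *Moves preserve the derived equivalence class of $A(\Gamma)$.*

*Proof.* To regrade an orbit, apply Lemma 3.1 with $R=S$ and $T=\varepsilon_hS[1]\oplus(1-\varepsilon_h)S$.

For a slide, take $R=S\oplus E_{gh}$ and merge $g,h$ into one index carrying the module $W_g\oplus W_h$. Then $A(\Gamma)=G(R,W)$. Apart from factors $k$, the algebra $R$ is the path algebra of a complete bipartite quiver, with $\dim W_h$ sources $j$ and $\dim W_g$ sinks $i$. The module $W_g\oplus W_h$ is the *constant* representation, in which all spaces are $k$ and all maps are $1$.

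Apply the derived Bernstein–Gelfand–Ponomarev reflection at the sinks. It is given by a tilting complex, and $R'$ is obtained by reversing the arrows. It replaces the space $Y_i$ of a representation $Y$ by the complex $\bigoplus_jY_j\to Y_i$ in degrees $0,1$. Its effect on our modules is as follows.

* If $h$ is not a leg, $W_g\oplus W_h$ becomes the simple module $W_h$, and the simple module $W_{\bar h}$ becomes the constant representation, in degree $d(\bar h)$.
* If $h$ is a leg, $W_g\oplus W_h$ becomes the constant representation, after changing the sign of one basis vector of $W_h$.
* If $g$ is not a leg, $W_{\bar g}$ becomes $W_{\bar g}[-1]$.

The other modules are unchanged. Thus $G(R',W')$ is the algebra of the new datum, with $\bar h,g$ merged into one index. ∎

Call a letter $y$ *pendant* if $\bar y\neq y$ and $\bar y$ is a word by itself.

**Lemma 3.3.** *Fix $v_0\in V$. By moves one can arrange that every word other than $w_{v_0}$ is a single letter, and that*
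$$w_{v_0}=s_1\cdots s_x\ \prod_{i=1}^{\mathsf g}(a_ib_i\bar a_i\bar b_i)\ \prod_{j\geq1}(c_j\,p_j\,\bar c_j)\ p_0 .\tag{3}$$
*Here the $s_i$ are the legs, and each $p_j$ is a possibly empty word of pendant letters. The blocks $c_jp_j\bar c_j$ can be permuted by moves. They correspond bijectively to the faces not containing $v_0$, and these faces have types $(|p_j|,\ |p_j|+\omega(\bar c_j))$.*

*Proof.* Suppose that $\bar h$ lies in $w_{v_0}$ and $h$ lies in another word of length at least two. A slide or inverse slide moves a neighbour of $h$ into $w_{v_0}$. Repeat this as long as possible. By connectedness, all other words then have length one.

Iterated slides give the following rule: *a subword directly before $h$ and not containing $\bar h$ can be moved to directly after $\bar h$.* We use it to bring blocks to the front, each time continuing with the rest of the word.

First bring the legs to the front. Next, if two edges cross, four applications of the rule give
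$$u_1\,a\,u_2\,b\,u_3\,\bar a\,u_4\,\bar b\,u_5\ \rightsquigarrow\ a\,b\,\bar a\,\bar b\ u_1u_4u_3u_2u_5 .$$
When no crossings remain, an innermost pair $c,\bar c$ encloses only pendant letters, and we use $u\,(cp\bar c)\rightsquigarrow(cp\bar c)\,u$. This last move also permutes the blocks.

In (3), the face of $\bar c_j$ consists of $\bar c_j$ and of $y,v(\bar y),\bar y$ for the letters $y$ of $p_j$. Everything else lies on the face of $v_0$. ∎

**Proposition 3.4.** *Suppose that $x=x'$ and $\operatorname{AG}(\Gamma)=\operatorname{AG}(\Gamma')$, and that $x\ge1$ or $\mathsf g=0$. Then $A(\Gamma)$ and $A(\Gamma')$ are derived equivalent.*

*Proof.* By (1) the genera agree. Choose $v_0$ and $v_0'$ on faces of the same type. By Lemma 3.3 we may assume that the two data have the same words (3) and the same weights $\omega(\bar c_j)$. Regrading the other words makes all pendant weights $1$.

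Suppose that $\mathsf g>0$, so that there is a leg $s$. By sliding $s$ along edges, we can move it freely among the five gaps before, inside and after any block $ab\bar a\bar b$. This changes no weight. On the other hand, sliding $a$ along $s$ turns $a\,s$ into $s\,a$ and lowers $\omega(a)$ by $1$. Combining these operations and their inverses changes $\omega(a)$ by any integer, and leaves the words and the weights of all other edges unchanged. The same applies to $b$.

So we can make all weights of the two data agree. The data then differ by regradings of orbits. ∎

## 4. Boundary modules and the Serre functor

Let $A=A(\Gamma)$, $P_h=\varepsilon_hA$, $\nu=-\otimes^L_AA^*$ and $\tau=\nu[-1]$. The *boundary modules* are $M_v=W_v^*$. Every object of $D(E)$ is a direct sum of shifts of them. For gentle algebras these modules are well known; see [AG, GZ].

For $v\in V$, let $\pi v$ be the next vertex on the face of $v$. That face contains a segment $v,h_0,\dots,h_r,\pi v$. Put $l_v=\omega(h_0)+\dots+\omega(h_r)-1$. Then $m_f=\sum_{v\in f}l_v$ for every boundary face $f$.

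**Proposition 4.1.**

(a) *$M_v$ has a finite projective resolution whose terms are shifts of $P_{h_0},\dots,P_{h_r}$. Moreover $M_v\otimes^L_AE\cong M_v\oplus M_{\pi v}[l_v]$ in $D(E)$. Hence*
$$\hom(M_v,M_u)=\delta_{v,u}+\delta_{\pi v,u}.\tag{4}$$

(b) *There is an automorphism $\sigma$ of $A$ with $\sigma^2=1$ that exchanges the two primitive idempotents at each leg. Twisting by it satisfies $\sigma M_v\cong M_v$, and for each $Y\in D(A)$ there is a triangle*
$$\tau\sigma Y\xrightarrow{\ \theta_Y\ }Y\longrightarrow Y\otimes^L_AE\longrightarrow\nu\sigma Y .\tag{5}$$

(c) *$\nu M_v\cong M_{\pi v}[l_v]$, and $\nu$ is a Serre functor of $\operatorname{per}A$.*

(d) *If $J\ne0$, the objects $M_v[j]$ are pairwise non-isomorphic, and their endomorphism rings are local with residue field $k$.*

*Proof.* (a) Let $M_{\ge h}=\bigoplus_{g\ge h}W_g^*$, with $M_{\ge h^+}=0$ if $h$ is the last letter of its word. There are exact sequences
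$$0\to M_{\ge\bar h^+}[d(h)-d(\bar h)]\xrightarrow{\ \mathbf c_{\bar h}\cdot\ }P_h[d(h)]\xrightarrow{\ \mathbf r_h\cdot\ }M_{\ge h}\to0 .\tag{6}$$
We have $M_v=M_{\ge h_0}$ and $h_{i+1}=\bar h_i^+$, and $\bar h_r$ is the last letter of $w_{\pi v}$. Splicing the sequences (6) gives the resolution. In its total complex, $P_{h_i}$ has shift $d(h_i)+\omega(h_0)+\dots+\omega(h_{i-1})$.

After tensoring with $E$, each term has length two, because
$$\varepsilon_hE\cong M_{v(h)}[-d(h)]\oplus M_{v(\bar h)}[-d(\bar h)].$$
Each differential is multiplication by the rank-one matrix $\mathbf c_{\bar h_i}\mathbf r_{h_{i+1}}$, so it cancels one copy of $M_{v(h_{i+1})}$ from two adjacent terms. What remains is $M_v$ at one end and $M_{\pi v}[l_v]$ at the other. Formula (4) follows by adjunction.

(b) Choose a block diagonal element $z\in E$ as follows. At a leg it is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. At the two letters of an edge it is given by signs satisfying $(-1)^{d(h)}z_h+(-1)^{d(\bar h)}z_{\bar h}=0$. Then $z^2=1$, and $\sigma(a)=zaz$ preserves $A$. Since $\sigma$ is inner on $E$, we have $\sigma M_v\cong M_v$.

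Let $\lambda(y)$ be the supertrace of $zy$. Then $\lambda(A)=0$, and the pairing $\lambda(yy')$ on $E$ is nondegenerate. By (2), $A$ is its own orthogonal complement. Hence $y\mapsto\lambda(y\,\cdot)$ is an isomorphism $E/A\cong A^*$ of right modules. Cyclicity of the supertrace shows that the left action of $a$ corresponds to that of $\sigma(a)$. We obtain an exact sequence of bimodules
$$0\to A\to E\to{}_\sigma A^*\to0,$$
and tensoring with $Y$ gives (5).

(c) By (a), $E$ is perfect, and hence so is $A^*$. For $Y=M_v$, the middle map of (5) is split by the action of $E$. So (a) and the Krull–Schmidt property give $\nu M_v\cong M_{\pi v}[l_v]$.

We have the standard duality
$$\operatorname{Hom}(Z,\nu Y)\cong\operatorname{Hom}(Y,Z)^*\qquad(Y\in\operatorname{per}A,\ Z\in D(A)),\tag{7}$$
and $\nu$ is fully faithful on $\operatorname{per}A$. Its image contains $A^*$ and $E$, hence $A$. So it is an autoequivalence.

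(d) If $w_v$ is a single letter, that letter is not a leg, and $M_v$ is one-dimensional. Otherwise $M_vJ\neq0$, and every submodule not contained in $M_vJ$ contains $M_vJ$. So $M_v$ is indecomposable as a graded module. Taking cohomology shows that it is indecomposable in $D(A)$. Its endomorphism ring acts on a one-dimensional space $(M_v/M_vJ)p$, for a suitable primitive idempotent $p\in S$. So the residue field is $k$.

Suppose that $M_v\cong M_u[j]$ with $u\ne v$. The part of $J$ belonging to $w_v$ annihilates $M_u$, and conversely. So both words have length one, and their letters form an edge. Then $J=0$ by connectedness, a contradiction. Finally, $M_v\cong M_v[j]$ forces $j=0$. ∎

## 5. Punctures

For ungraded algebras, the next result follows from [CL].

**Proposition 5.1.** *The multiset of types of punctures is a derived invariant.*

*Proof.* Put $\mathcal S(A)=\mathcal D(A)/\operatorname{per}A$.

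*Step 1: data without punctures.* By (6), every $M_{\geq h}$ then has finite projective dimension, and hence so does $J$. As $S$ is separable, $A$ has a finite projective bimodule resolution. Therefore $\mathcal S(A)=0$.

*Step 2: the word $c\bar c$.* Its algebra is $\Lambda=k[y]/(y^2)$ with $|y|=1-m$, where $(0,m)$ is the type of its puncture.

We claim that $\mathcal D(\Lambda)=\operatorname{thick}(k)$. For $|y|\le0$, use the standard truncations. For $|y|>0$, let $j$ be the top degree of the cohomology of $Y\in\mathcal D(\Lambda)$, and let $C$ be a complement of the boundaries in $Y^j$. Then $C\oplus Y^{>j}$ is a dg submodule, and it projects quasi-isomorphically onto the trivial module $H^j(Y)$. The claim follows by induction on $\dim H^*(Y)$.

The periodic resolution of $k$ shows that $\operatorname{REnd}_\Lambda(k)$ is quasi-isomorphic to $k[t]$ with $|t|=m$ if $m\ne0$, and to $k[[t]]$ if $m=0$. The cone of $t$ is a shift of $\Lambda$. Thus $\mathcal S(\Lambda)$ is obtained by inverting $t$, which gives a graded field. So $k$ is its only indecomposable object up to shift.

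*Step 3: the general case.* By Section 3 we may assume that $\Gamma$ has the form (3). Cut $w_{v_0}$ into consecutive blocks $B_1,B_2,\dots$, namely the bracketed blocks and the remaining single letters. Each $B_i$, together with the one-letter words attached to it, is a ribbon datum. Its algebra is $\Lambda_i=\iota_iA\iota_i$ for an idempotent $\iota_i$.

For $i<j$ we have $\iota_jA\iota_i=0$ and $\iota_iA\iota_j=W_{B_i}\otimes_kW_{B_j}^*$, where $W_B=\bigoplus_{h\in B}W_h$. The two factors are perfect over $\Lambda_i^{\mathrm{op}}$ and $\Lambda_j$ respectively. This is Proposition 4.1(a), since opposite algebras correspond to reversed words. Hence the adjoint functors
$$F_i=-\otimes^L_{\Lambda_i}\iota_iA,\qquad G_i=(-)\iota_i$$
preserve both $\mathcal D$ and $\operatorname{per}$. Moreover $G_iF_i\cong\mathrm{id}$. The functor $G_jF_i$ vanishes for $j<i$, and takes $\mathcal D(\Lambda_i)$ into $\operatorname{per}\Lambda_j$ for $j>i$.

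If all $G_jY$ are perfect, then $Y$ is perfect. To see this, take the least $i$ with $G_iY\neq0$, replace $Y$ by the cone of $F_iG_iY\to Y$, and induct. It follows that the unit and counit of the adjoint pair $(\bigoplus F_i,(G_i))$ have perfect cones on $\mathcal D$. Thus $\mathcal S(A)\simeq\prod_i\mathcal S(\Lambda_i)$. By Steps 1 and 2, its indecomposable objects up to shift are the $F_ik$, one for each puncture.

It remains to recover the type $(0,m)$ from such an object. By Proposition 4.1(c) and (7), $\operatorname{Hom}^*$ between $\operatorname{per}A$ and $\mathcal D(A)$ is finite-dimensional in both directions. So if $Y\in\mathcal D(A)$ is isomorphic in $\mathcal S(A)$ to a shift of $F_ik$, then
$$\operatorname{Hom}_{D(A)}(Y,Y[j])\cong\operatorname{Hom}_{D(\Lambda_i)}(k,k[j])$$
for all but finitely many $j$. The right side is nonzero exactly for $j\in\{0,m,2m,\dots\}$. This set, even up to finitely many elements, determines $m$. ∎

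## 6. The Euler form

For the Euler form of a gentle algebra, compare [JM].

Let $K$ be the quotient of $K_0(\operatorname{per}A)$ by the classes $y$ with $\chi(y,\mathcal D(A))=0$. Let $L$ be the quotient of $K$ by the radical of the symmetric form $\chi(y,y')+\chi(y',y)$. The group $K$ and the lattice $L$, with the action of $\nu$, are derived invariants. We use the lattices
$$\mathsf A_{r-1}=\{z\in\mathbb Z^r:\textstyle\sum z_i=0\},\qquad \mathsf D_r=\{z\in\mathbb Z^r:\sum z_i\text{ even}\}.$$
Their discriminants are $r$ and $4$ respectively.

**Proposition 6.1.**

(a) *$K$ is free of rank $N=e+2x$. A basis is given by the $[pA]$, for $p$ a primitive idempotent of $S$.*

(b) *Either $L\cong\mathsf D_{|V|+x}$, or $x=0$ and $L\cong\mathsf A_{|V|-1}$.*

(c) *The fixed space of $\nu$ on $L\otimes\mathbb Q$ has dimension at most $x+\#\{\text{boundary faces } f: m_f\text{ even}\}$. Equality holds in the first case of (b).*

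*Proof.* (a) Pairing with the simple modules shows that the $[pA]$ are independent.

To see that they generate, let $t$ be a central variable of degree $0$. Let $A\to A\otimes k[t]$ be the algebra map that multiplies $E_{gh}$ by $t^i$ when $h$ stands $i$ places after $g$. For $Z\in\mathcal D(A)$, regard $Z\otimes k[t]$ as an $A$-module through this map. For perfect $Y$, the complex $\operatorname{RHom}_A(Y,Z\otimes k[t])$ is perfect over $k[t]$, as one checks for $Y=A$. Its fibres at $1$ and $0$ therefore have the same Euler characteristic:
$$\chi(Y,Z)=\chi(Y\otimes^L_AS\otimes_SA,\ Z).$$
The object $Y\otimes^L_AS\otimes_SA$ is a finite sum of shifts of the $pA$.

(b) Define $\beta:K\to\mathbb Z^{V\sqcup X}$ as follows. Put $\beta_v(y)=\chi(y,M_v)$. For a leg $s$ with primitive idempotents $p_s^\pm$, let $\beta_s(y)$ be the coefficient of $[p^+_sA]$ in $y$ minus that of $[p^-_sA]$. In terms of the standard basis $(\mathbf e_i)$,
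$$\beta(P_h)=(-1)^{d(h)}\mathbf e_{v(h)}+(-1)^{d(\bar h)}\mathbf e_{v(\bar h)}\quad(h\neq\bar h),\qquad \beta(p^\pm_sA)=(-1)^{d(s)}\mathbf e_{v(s)}\pm\mathbf e_s.$$

Let $p,q\in S$ be primitive idempotents. The Euler characteristic of $pEq$ is $\sum_v\beta_v(pA)\beta_v(qA)$. Its part off the block diagonal has the same Euler characteristic as $pJq\oplus qJp$. Its block diagonal part has dimension $2\delta_{pq}-\sum_s\beta_s(pA)\beta_s(qA)$. Therefore
$$\chi(y,y')+\chi(y',y)=\beta(y)\cdot\beta(y'),$$
and $L\cong\beta(K)$.

Change the signs of some $\mathbf e_v$ so that the edges of a spanning tree give vectors with coordinate sum $0$. Each leg gives one vector with sum $0$ and one with sum $\pm2$. The tree vectors and the leg vectors with sum $0$ generate $\mathsf A_{|V|+x-1}$. All remaining generators have sum $0$ or $\pm2$. This proves (b).

(c) By (5),
$$[\tau\sigma Y]=[Y]-\sum_v\beta_v(Y)[M_v].\tag{8}$$
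Since $\beta_s\sigma=-\beta_s$ and $\sigma M_v\cong M_v$, we have $\beta_s(M_v)=0$. So (8) gives $\beta_s\nu=\beta_s$. Proposition 4.1(c) gives $\beta_{\pi v}\nu=(-1)^{l_v}\beta_v$.

Thus $\nu$ acts on $\beta(K)$ as the restriction of a signed permutation of the coordinates. Each leg contributes one dimension to the fixed space of this signed permutation. A boundary face contributes one dimension if $m_f$ is even, and none otherwise. In the first case of (b), $\beta(K)$ has full rank. ∎

## 7. Comparing boundary modules

Let $A=A(\Gamma)$ and $A'=A(\Gamma')$ be derived equivalent, with $J\neq0$ and $J'\ne0$. Identify their perfect categories and call the result $\mathcal T$. The two Serre functors agree. We assume nothing about the relation between $\sigma$ and $\sigma'$.

For a boundary face $f$, put $\mathcal M_f=\{M_v[j]:v\in f,\ j\in\mathbb Z\}$. By Proposition 4.1 this is one orbit under $\tau$ and the shift. It determines the type of $f$: it has $n_f$ objects up to shift, and $\nu^{n_f}M_v\cong M_v[m_f]$. By (4), the sets $\mathcal M_f$ of different faces of $\Gamma$ are mutually orthogonal.

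Call boundary faces $f$ of $\Gamma$ and $f'$ of $\Gamma'$ *linked* if $\operatorname{Hom}^*(\mathcal M_f,\mathcal M'_{f'})\ne0$. By Serre duality this relation is symmetric.

We use the following fact twice. It expresses the nilpotence of the graded radical of a finite-dimensional graded endomorphism algebra.

**(N)** *Given finitely many indecomposable objects of $\mathcal T$, every sufficiently long composite of non-isomorphisms between their shifts is zero.*

**Lemma 7.1.** (a) *A boundary face that is linked to no face has type $(1,1)$ or $(2,2)$.*

(b) *If $f$ and $f'$ are linked, then $\operatorname{thick}\mathcal M_f=\operatorname{thick}\mathcal M'_{f'}$.*

*Proof.* Put $\Phi=\tau\sigma$. It permutes each $\mathcal M_f$. Since autoequivalences commute with the Serre functor, $\Phi^2Y\cong\tau^2Y$ for all $Y\in\mathcal T$. By (5) and adjunction, $\theta_Y$ is invertible exactly when $\operatorname{Hom}^*(Y,M_v)=0$ for all $v$. This condition is invariant under $\Phi$.

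Let $Y\in\mathcal M'_{f'}$. If $f'$ is linked to no face, then $\tau^2Y\cong Y$. Hence $n_{f'}$ divides $2$ and $m_{f'}=n_{f'}$. By symmetry this proves (a).

If $f'$ is linked to $f$, then all the maps $\theta$ in
$$\Phi^{2j}Y\to\dots\to\Phi Y\to Y$$
are non-isomorphisms between indecomposable objects. Every second object lies in $\mathcal M'_{f'}$. By (N), the composite is zero for large $j$, so $Y$ is a summand of its cone. By (5), this cone lies in $\operatorname{thick}\{M_v:v\in V\}$.

That category is the orthogonal sum of the thick subcategories generated by the individual faces. As $Y$ is indecomposable and not orthogonal to $\mathcal M_f$, it lies in $\operatorname{thick}\mathcal M_f$. The reverse inclusion follows by symmetry. ∎

The next proof uses subadditive functions in the manner of [HPR], and Auslander's argument on finite components.

**Proposition 7.2.** *Suppose that $x\geq1$ and that $f,f'$ are linked. Then at least one of the following holds:*

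(i) *$\mathcal M_f=\mathcal M'_{f'}$;*

(ii) *$\Gamma$ is a tree with exactly one leg, and $\operatorname{thick}\mathcal M'_{f'}=\mathcal T$.*

*Proof.* Let $\mathcal U$ be the common thick subcategory from Lemma 7.1. It is stable under $\tau^{\pm1}$. On $\mathcal U$ define
$$\ell(Y)=\sum_{v\in f}\hom(M_v,Y),\qquad \ell'(Y)=\sum_{u\in f'}\hom(M'_u,Y).$$
Both functions are invariant under $\tau$ and the shift, and are positive on nonzero objects. By (4), $\ell=2$ on $\mathcal M_f$ and $\ell'=2$ on $\mathcal M'_{f'}$. Since each $M'_u$ with $u\in f'$ lies in $\operatorname{thick}\mathcal M_f$, there is a constant $C$ with $\ell'\le C\ell$.

Because $\mathcal T$ has a Serre functor, each indecomposable $Z\in\mathcal U$ has an Auslander–Reiten triangle
$$\tau Z\to\mu Z\to Z\to\nu Z,$$
and $\mu Z\in\mathcal U$; see [RV]. If $Y$ is an indecomposable summand of $\mu Z$, then $\tau Z$ is a summand of $\mu Y$ [H, I.4]. Among maps from an indecomposable object to $Z$, composition with $Z\to\nu Z$ kills exactly the non-isomorphisms. So the long exact sequences and Proposition 4.1(d) give
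$$\ell(\mu Z)=2\ell(Z)-2\cdot\mathbf 1_{Z\in\mathcal M_f},\qquad \ell'(\mu Z)=2\ell'(Z)-2\cdot\mathbf 1_{Z\in\mathcal M'_{f'}}.\tag{9}$$

Choose $Z_1\in\mathcal M_f$, and put $Z_0=0$ and $Z_2=\mu Z_1$. For $j\ge2$, as long as $Z_j$ is indecomposable and not in $\mathcal M_f$, define $Z_{j+1}$ by
$$\mu Z_j\cong\tau Z_{j-1}\oplus Z_{j+1}.$$
By (9), $\ell(Z_j)=2$ for all $j\geq 1$ for which $Z_j$ is defined.

*Suppose that the sequence is infinite.* The numbers $b_j=\ell'(Z_j)$ are positive for $j\ge1$ and bounded by $2C$. They satisfy
$$b_{j+1}=2b_j-b_{j-1}-2\cdot\mathbf 1_{Z_j\in\mathcal M'_{f'}}.$$
Some $Z_j$ lies in $\mathcal M'_{f'}$, since otherwise $b_j=jb_1$ would be unbounded. For the least such $j$ we get $jb_1=2$. If $j=2$, the recursion gives $(b_1,b_2,b_3,b_4)=(1,2,1,0)$, which is impossible. So $j=1$, and (i) holds.

*Suppose that the sequence stops at $Z_j$.* Then either $Z_j\in\mathcal M_f$, or $Z_j=Y_1\oplus Y_2$ with $Y_i$ indecomposable and $\ell(Y_i)=1$. In the latter case $\ell(\mu Y_i)=2$, so $\mu Y_i\cong\tau Z_{j-1}$.

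Let $\mathcal C$ be the set of indecomposable summands of the objects $\tau^aZ_i[b]$, for $a,b\in\mathbb Z$ and $1\le i\le j$. In both cases, $\mathcal C$ contains all indecomposable summands of $\mu Z$ for $Z\in\mathcal C$. The autoequivalence $\nu^{n_f}[-m_f]$ fixes $Z_1$ up to isomorphism, and hence every $Z_i$. Its square therefore fixes every object of $\mathcal C$. So $\mathcal C$ is finite up to shift.

Let $Y\notin\mathcal C$ be indecomposable. Any map from $Y$ to $Z\in\mathcal C$ factors through $\mu Z\to Z$. Iterating and applying (N) shows that the map is zero. By Serre duality, $Y$ is orthogonal to $\mathcal C$ on both sides. Since $\Gamma$ is connected and $J\neq 0$, any two indecomposable projectives $pA$ are joined by a chain of nonzero spaces $\operatorname{Hom}^*$. They generate $\mathcal T$, so they all lie in $\mathcal C$. In particular $\mathcal U=\mathcal T$.

Let $K_1\subset K$ be the span of the $[M_v]$. It is $\tau$-stable. Since $[\mu Z]=[Z]+[\tau Z]$, it contains all $[Z_i]$. If $Y_1,Y_2$ occur, then $[Y_2]\equiv[\tau Y_1]\equiv-[Y_1]$ modulo $K_1$. So $K/K_1$ is cyclic, and $e+2x\le|V|+1$. As $e\ge|V|-1$ and $x\ge1$, we get $e=|V|-1$ and $x=1$. Thus (ii) holds. ∎

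## 8. Proof of Theorem A

### Sufficiency

If the invariants agree, apply Proposition 3.4.

All four sets of invariants in (E1) and (E2) have genus $0$ by (1). By Proposition 3.4 it is enough to give one equivalence for each exception. Take $d=0$, and let $s,s'$ denote legs.

* For (E1), the data $\{sh,\ \bar h\}$ and $\{ah,\ b\bar h,\ \bar a,\ \bar b\}$ both give the path algebra of $\bullet\to\bullet\leftarrow\bullet$.
* For (E2), the data $\{ss'\}$ and $\{ac,\ \bar ah,\ b\bar c,\ \bar b\bar h\}$ both give the path algebra of the square with alternating orientation.

### Necessity

Suppose that $A=A(\Gamma)$ and $A'=A(\Gamma')$ are derived equivalent and $x\ge1$.

The only data with $J=0$ are a single edge, giving $k$, and a single leg, giving $k\times k$. The first cannot occur, since $N'=N\geq2$. The second is the only datum whose algebra is disconnected, so it occurs on both sides or on neither. We may therefore assume that $J\ne0$ and $J'\neq0$.

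By Proposition 5.1, the punctures of $\Gamma$ and $\Gamma'$ have the same types. By Proposition 6.1, $L\cong\mathsf D_{|V|+x}$.

**Case 1: some linked pair satisfies Proposition 7.2(ii).** By (1), $\Gamma$ has a single face, of type $(|V|,|V|-1)$. Also $N=|V|+1=\operatorname{rk}L$.

The datum $\Gamma'$ then has no punctures. It has no boundary face other than $f'$, since the modules of such a face would be orthogonal to $\mathcal T$. Hence $e'=|V'|-1+2\mathsf g'$. From
$$e'+2x'=N=\operatorname{rk}L\le|V'|+x'$$
we get $2\mathsf g'+x'\le1$. So $\Gamma'$ is a tree with at most one leg.

If $x'=1$, then $|V'|=|V|$ and the invariants agree. If $x'=0$, then $L$ has rank $|V'|-1$, so $L\cong\mathsf A_{|V'|-1}$. Comparing discriminants gives $|V'|=4$, and hence $|V|=2$. This is (E1).

**Case 2: all linked pairs satisfy Proposition 7.2(i).** Linking is then a partial bijection that preserves types. By Lemma 7.1(a), the multisets $\operatorname{AG}(\Gamma)$ and $\operatorname{AG}(\Gamma')$ can differ only in the multiplicities $a,a'$ of $(1,1)$ and $b,b'$ of $(2,2)$.

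By (1), $2N=\sum_f(n_f+m_f)+3x$. Both of the types in question have $m=n$, so
$$2|V|+3x=2|V'|+3x'.\tag{10}$$
Proposition 6.1(c) gives
$$x+b\le x'+b'.\tag{11}$$

Suppose first that $\Gamma'$ is in the first case of Proposition 6.1(b). Comparing ranks gives $|V|+x=|V'|+x'$. With (10), this yields $x=x'$ and $|V|=|V'|$. Now (11) is an equality, so $b=b'$. Then $|V|=|V'|$ gives $a=a'$, and the invariants agree.

Otherwise $x'=0$ and $\mathsf A_{|V'|-1}\cong\mathsf D_{|V|+x}$. Discriminants and ranks give $|V'|=4$ and $|V|+x=3$. By (10), $x=2$ and $|V|=1$. By (11), $b'\ge2$. So $\Gamma'$ has exactly two boundary faces, both of type $(2,2)$, and the unique boundary face of $\Gamma$ has type $(1,1)$. To obtain (E2), it remains to exclude punctures.

For the unique vertex $v$ of $\Gamma$ we have $l_v=1$, so $\beta_v(M_v)=0$ by Proposition 4.1(a). Applying (8) twice gives $\tau^2y=y-2\beta_v(y)[M_v]$. Thus $\tau^2$ is the identity on $K/2K$.

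For $\Gamma'$, where $\pi^2=1$, the same computation gives
$$\tau^2y-y\equiv\sum_{u\in V'}\big(\beta'_u(y)+\beta'_{\pi u}(y)\big)[M'_u]\pmod{2K}.$$
By connectedness, some edge of $\Gamma'$ joins a vertex of one boundary face to a vertex of the other. Let $y$ be the class of its projective module. All four coefficients are then odd. With Proposition 4.1(a), this gives
$$0\equiv\sum_{u\in V'}[M'_u]\equiv\sum_h[P'_h]\pmod{2K},$$
where $h$ runs over the letters on the two boundary faces.

The projectives of the edges form a basis of $K$. So each edge has either both or neither of its letters on these faces. The union of the two faces is therefore stable under the involution. It is stable under $\phi$, and hence also under $\rho$. By connectedness it is all of $H'\sqcup V'$. So $\Gamma'$ has no punctures, and neither has $\Gamma$. This is (E2). ∎

## 9. Proofs of Theorems B and C

Let $A$ be ungraded. Its orbifold is the surface of the gentle algebra $A_0$, with the punctures of the special loops declared to be orbifold points. Its line field is that of $A_0$ [AB, §§3.4 and 5.4]. Remove small open discs around the punctures and orbifold points to obtain a compact surface $\Sigma$.

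The ribbon datum of $A_0$ arises from $\Gamma$ by replacing each leg with a pair $c\bar c$. This adds one face of type $(0,1)$ per leg and keeps the other types. The geometric description of the Avella-Alaminos–Geiss invariant [OPS, LP, APS] therefore gives the boundary circles of $\Sigma$:

* one for each face $f$, with $n_f$ marked points and winding number $n_f-m_f$;
* one for each orbifold point, with winding number $-1$.

Signs are chosen so that the Poincaré–Hopf formula reads $\sum w(\partial)=2\chi(\Sigma)$.

We recall two standard facts [LP, §1]. Homotopy classes of line fields form a torsor under $H^1(\Sigma;\mathbb Z)$, with differences measured by winding numbers. A Dehn twist along $\gamma$ changes a line field by $w(\gamma)\gamma^*$, where $\gamma^*$ denotes intersection with $\gamma$, for a suitable sign convention. Likewise it changes a class $\xi\in H^1(\Sigma;\mathbb Z/2)$ by $\xi(\gamma)\gamma^*$.

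For $\xi=\xi'=0$, the next lemma is a special case of the classification of line fields in [LP].

**Lemma 9.1.** *Let $\eta,\eta'$ be line fields on $\Sigma$ with equal winding numbers on each boundary circle. Let $\xi,\xi'\in H^1(\Sigma;\mathbb Z/2)$ agree on each boundary circle, and be both zero or both nonzero. Suppose that some boundary circle $\partial_0$ has $w(\partial_0)=-1$ and $\xi(\partial_0)=0$. Then a diffeomorphism fixing the boundary carries $(\eta,\xi)$ to $(\eta',\xi')$.*

*Proof.* Let $\widehat\Sigma$ be the closed surface obtained by capping off the boundary. The classes vanishing on all boundary circles form the subgroup $H^1(\widehat\Sigma)\subset H^1(\Sigma)$. It is generated by the $\gamma^*$ for nonseparating simple closed curves $\gamma$.

Given such a $\gamma$ and a boundary circle $\partial$, choose a curve $\gamma_1$ that bounds a pair of pants together with $\gamma$ and $\partial$. Orient it so that $\gamma_1^*=\gamma^*$. Consider the *push of $\partial$ along $\gamma$*, which is the product of Dehn twists $T_\gamma T_{\gamma_1}^{-1}$. It changes $\xi$ by $\xi(\partial)\gamma^*$. By Poincaré–Hopf on the pair of pants, it changes $\eta$ by $\pm(w(\partial)+2)\gamma^*$.

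We first arrange that $\xi=\xi'$. If $\xi(\partial)=1$ for some $\partial$, pushes of $\partial$ achieve this. Otherwise both classes lie in $H^1(\widehat\Sigma;\mathbb Z/2)$. The mapping class group acts on this space through the full symplectic group, which is transitive on nonzero vectors.

Now $\eta-\eta'\in H^1(\widehat\Sigma;\mathbb Z)$. Pushes of $\partial_0$ and their inverses fix $\xi$ and change $\eta$ by the generators $\pm\gamma^*$. A product of them carries $\eta$ to $\eta'$. ∎

**Proof of Theorem B.** A diffeomorphism of orbifolds matching the line fields preserves $x$ and $\operatorname{AG}$, by the description above.

Conversely, suppose that these invariants agree. Then the genera agree by (1), so we can identify the two marked surfaces compatibly with the boundary data. Lemma 9.1, with $\xi=\xi'=0$ and $\partial_0$ around an orbifold point, matches the line fields.

The first assertion now follows from Theorem A. The second follows from the "if" part of (AB2). ∎

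**Proof of Theorem C.** Let $\kappa\in H^1(\Sigma;\mathbb Z/2)$ classify the double cover. An equivariant diffeomorphism of the covers descends to one matching $\kappa$ with $\kappa'$. Conversely, a diffeomorphism matching these classes lifts equivariantly. Pullback along a finite cover is injective on $H^1(-;\mathbb Z)$, and so is restriction to the complement of finitely many discs. Hence the line fields match upstairs if and only if they match downstairs. By (AB1), we must therefore classify the pairs $(\eta,\kappa)$ up to diffeomorphism.

The conditions in the theorem are clearly necessary. For the converse, let $\bar w\in H^1(\Sigma;\mathbb Z/2)$ be the winding number modulo $2$. It is the obstruction to orienting $\eta$. Put $\xi=\kappa+\bar w$.

Around an orbifold point both $\kappa$ and $\bar w$ equal $1$, so $\xi$ vanishes there. On the circle of a face $f$, the value of $\xi$ is $\kappa_f+n_f-m_f$. The kernel of pullback to the cover is $\{0,\kappa\}$, and $\bar w\ne0$. So the lifted line field is orientable exactly when $\xi=0$.

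The conditions of the theorem thus allow us to identify the two marked surfaces so that Lemma 9.1 applies. The resulting diffeomorphism matches $\eta$ with $\eta'$ and $\xi$ with $\xi'$, and hence $\kappa$ with $\kappa'$. ∎
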